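# A short proof of the Haddadan–Newman theorem on half-integer square points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haddadan and Newman proved that if $x$ is a half-integer square point, then $\frac97x$ dominates a convex combination of 2-edge-connected spanning multigraphs, computable in polynomial time. We give a short proof, which also lowers the factor to $\frac54$ and uses only sixteen multigraphs. A separate short argument proves their other main result, on uniform covers of 3-edge-connected graphs, with $\frac45+\varepsilon$ in place of $\frac78$.

## 1. Introduction

Let $K$ be a 3-edge-connected cubic graph with a perfect matching $A$ such that $K-A$ consists of disjoint 4-cycles, called *squares*. Replace each edge of $A$ by a path of any positive length. Put $x_e=1$ on these paths (the *1-edges*) and $x_e=\frac12$ on the squares (the *half-edges*). Following [HN], such a vector $x$ is a *half-integer square point*. These points belong to a family that determines the integrality gap of the cut relaxation of the 2-edge-connected multigraph problem [BC].

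### Previous results

Carr and Ravi [CR] proved that $\frac43x$ dominates a convex combination of 2-edge-connected spanning multigraphs for every half-integer solution $x$ of the relaxation. Boyd et al. [B+] gave a simpler, algorithmic proof. The main theorem of Haddadan and Newman [HN] improves the factor to $\frac97$ for half-integer square points, in polynomial time. No factor below $\frac65$ is possible for this class [HN]. To my knowledge, $\frac97$ is the best known bound, and theirs is its only proof.

The other main result of [HN] concerns a 3-edge-connected graph $(V,E)$. It finds, in polynomial time, a convex combination of 2-edge-connected spanning *subgraphs* dominated by $\frac78\chi^E$. A short proof for cubic graphs appears in [B+], but it allows doubled edges. The smaller constants $\frac45$ of Boyd and Legault [BL] and $\frac79$ of Legault [L] were obtained without polynomial-time algorithms.

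### New results

**Theorem 1.** *Given a half-integer square point $x$, one can find in polynomial time sixteen 2-edge-connected spanning multigraphs of its support, not necessarily distinct, that together use each 1-edge at most 18 times and each half-edge at most 10 times. Their average is therefore at most $\frac54x\le\frac97x$.*

**Theorem 2.** *Fix $\varepsilon>0$. Given a 3-edge-connected graph $(V,E)$, one can find in polynomial time $O(\log|E|)$ 2-edge-connected spanning subgraphs whose average is at most $(\frac45+\varepsilon)\chi^E$.*

Both algorithms are deterministic.

### What is simpler

We keep the outline of [HN]. Two spanning trees select 1-edges to double, each doubling saves a half-edge, and the result is mixed with a Hamiltonian cycle.

In [HN], the doubled edges must form a *matching* whose removal leaves a *2-vertex-connected* graph once the squares are contracted. Most of their proof deals with these two conditions. It needs a gadget reducing vertex-connectivity to edge-connectivity, a five-colour algorithm that also tracks vertex degrees, and a case analysis of the cuts of the final multigraphs.

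The new observation is that neither condition is needed. A *forest* whose removal leaves an auxiliary cubic graph *2-edge-connected* is enough. Such forests come directly from a basic three-colouring lemma. A single red/blue rule turns each forest into two multigraphs, whose 2-edge-connectivity is visible without examining cuts. All three components above disappear, and using three colours instead of five improves the constant.

The proof of Theorem 2 is one induction followed by a standard reweighting. It replaces the reduction to cubic graphs, cycle covers, gluing, rainbow 1-trees and eight-colour algorithm of [HN].

## 2. Two standard tools

Graphs may have loops and parallel edges. Write $\delta(S)$ for the set of edges leaving a vertex set $S$, and $d(S)=|\delta(S)|$. A *cut* is a set $\delta(S)$ with $S$ nonempty and proper. A graph is *$k$-edge-connected* if every cut has at least $k$ edges.

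Subdividing an edge preserves 2-edge-connectivity. So does adding an *ear*: a path, possibly closed, whose ends are old vertices and whose inner vertices are new.

An edge set $M$ is *removable* in a graph $G$ if $G-M$ is 2-edge-connected. Subsets of removable sets are removable.

The only result we use without proof is the following.

**Nash-Williams' theorem** [NW]. *If every nonempty vertex set $S$ of a graph spans at most $2(|S|-1)$ edges, then the edges can be partitioned into two forests.* Matroid partition finds these forests in polynomial time [E].

The next lemma is the simplest case of top-down colouring (Iglesias and Ravi [IR]; see also [CJR, HN]). We include its proof.

**Lemma 3.** *Let $T$ be a spanning tree of a graph, and suppose that every fundamental cut of $T$ has at least three edges. Then the edges outside $T$ can be partitioned, in polynomial time, into three removable sets (possibly empty).*

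*Proof.* Call the edges outside $T$ *links*. A link *covers* the edges of the tree path between its ends. By hypothesis, each tree edge is covered at least twice. Root $T$. The path of a link consists of at most two *legs* descending from its *top*, the vertex of the path nearest the root.

Colour the links with three colours, in order of nondecreasing depth of their tops, as follows. When it is the turn of a link $\ell$, let $P(f)$ be the set of colours of the earlier links covering the tree edge $f$. An earlier link that covers an edge of a leg of $\ell$ also covers all higher edges of that leg, because its top is no deeper than the top of $\ell$. So the sets $P(f)$ along a leg are nested, and at most one singleton occurs among them. As there are at most two legs, we can give $\ell$ a colour $c$ such that $P(f)\ne\{c\}$ for every $f$ that $\ell$ covers.

The first two links covering any tree edge thus receive different colours. After any one colour class is deleted, every tree edge still lies on a cycle, so the graph is 2-edge-connected. ∎

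## 3. Proof of Theorem 1

It suffices to work in $K$. Our multigraphs will use each edge of $A$ once or twice, and giving that multiplicity to every edge of the corresponding path preserves 2-edge-connectivity.

If there is only one square, then $K=K_4$, and we take eight copies of each of the two Hamiltonian cycles containing $A$. So assume there are at least two squares.

### Step 1. A Hamiltonian cycle

The existence of this cycle was observed by Boyd and Sebő [BS]. In each square, put one pair of opposite edges into a set $B$ and the other pair into a set $C$. Then $A,B,C$ are perfect matchings, and $A\cup B$ is a union of disjoint cycles.

If there is more than one cycle, some $C$-edge joins two of them. The two $B$-edges of its square then lie on different cycles, and exchanging $B$ and $C$ in that square merges these cycles. Repeat until $H=A\cup B$ is a Hamiltonian cycle. From now on $B$ and $C$ are fixed.

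### Step 2. Six forests

We use two auxiliary graphs.

Let $G$ be obtained from $K$ by shrinking each square to a vertex, so that $E(G)=A$. This graph is 4-regular, so its cuts are even. It is also 3-edge-connected, hence 4-edge-connected. In particular, it has no loops.

Let $J$ be obtained from $K$ by contracting the edges of $C$ and replacing the two $B$-edges of each square, which are now parallel, by a single edge called a *bar*. Each vertex of $J$ meets one bar and two $A$-edges. Contracting the bars gives $G$. Moreover,

$$\text{every cut of } J \text{ with at most one bar has at least three edges.}\tag{1}$$

Indeed, a cut with $a$ edges of $A$ and $b$ bars comes from a cut of $K$ with $a+2b\ge3$ edges. The number $a$ is even, since $A$ is 2-regular in $J$. So $a\ge4$ if $b=0$, and $a\ge2$ if $b=1$.

**Claim.** *$A$ can be partitioned into six sets (possibly empty), each of which is removable in $J$ and is a forest in $G$.*

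*Proof.* Fix a vertex $r$ of $G$, and let $r_1r_2$ be its bar in $J$. Every nonempty $S\subseteq V(G)-r$ spans
$$\tfrac12\bigl(4|S|-d_G(S)\bigr)\le 2(|S|-1)$$
edges, with equality for $S=V(G)-r$. By Nash-Williams' theorem, $G-r$ splits into two forests $T_1,T_2$. By the equality, both are spanning trees of $G-r$.

Let $A_i$ consist of $T_i$ and the two $A$-edges at $r_i$. Then $A_1,A_2$ partition $A$. Each $A_i$ is connected and spanning in $G$, and its only cycle uses both $A$-edges at $r_i$.

Extend the bars to a spanning tree of $J$ using edges of $A_2$. Each fundamental cut contains at most one bar, so by (1), Lemma 3 applies. Since $A_1$ avoids this tree, it splits into three sets removable in $J$. None of them contains both $A$-edges at $r_1$, because $r_1$ has degree three in $J$. Hence all three are forests in $G$. Split $A_2$ symmetrically. ∎

### Step 3. Two multigraphs from each forest

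Let $M$ be one of the six sets. In each square of $K$, colour one $B$-edge and its ends red, and the other $B$-edge and its ends blue. Every $C$-edge then has one red end and one blue end.

Since $M$ is a forest in $G$, we can arrange that every edge of $M$ also has one red end and one blue end. To do so, colour the squares outward from a root of each tree, choosing for each new square the appropriate one of its two colourings.

Define a multigraph $F_{\rm red}$ of $K$ as follows.

> Take $A$ and the red $B$-edges. At each blue vertex add one more edge: a second copy of its $A$-edge if that edge is in $M$, and its $C$-edge otherwise.

The edge added at a blue vertex always leads to a red vertex, so every blue vertex has degree two in $F_{\rm red}$. Those incident with $M$ hang from a red vertex by a doubled edge. Delete them, and suppress every other blue vertex by contracting its $C$-edge. What remains is exactly $J-M$: the red vertices represent the contracted $C$-edges, and the red $B$-edges are the bars.

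Thus $F_{\rm red}$ is a subdivision of $J-M$ with pendant doubled edges attached. It is therefore 2-edge-connected, and it spans $K$. Exchanging the colours gives a second such multigraph, $F_{\rm blue}$.

### Step 4. Counting

Together, $F_{\rm red}$ and $F_{\rm blue}$ use

- an $A$-edge four times if it is in $M$, and twice otherwise;
- a $B$-edge once;
- a $C$-edge once for each of its ends that is not incident with $M$.

The six sets partition the perfect matching $A$, so each vertex of $K$ is incident with exactly one of them. Summing over the six sets and adding four copies of $H$ gives the following multiplicities.

| | edge of $A$ | edge of $B$ | edge of $C$ |
|---|:-:|:-:|:-:|
| twelve multigraphs from Step 3 | 14 | 6 | 10 |
| four copies of $H$ | 4 | 4 | 0 |
| **total** | **18** | **10** | **10** |

The average of the sixteen multigraphs is $\frac98$ on 1-edges and $\frac58$ on half-edges, so it is at most $\frac54x$. Every step takes polynomial time. This proves Theorem 1. ∎

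## 4. Proof of Theorem 2

This section is independent of Section 3. Like Boyd and Legault [BL], we delete an edge and suppress its ends. They average over all choices of the edge and glue solutions along 3-edge cuts. We make one choice and adjust the weights, in the local-ratio style of Bar-Yehuda and Even [BE], so one recursive call suffices.

**Lemma 4.** *Given a 3-edge-connected graph $G=(V,E)$ with rational weights $w\ge0$, one can find in polynomial time a removable set $M$ with $w(M)\ge w(E)/5$.*

*Proof.* We use induction on $|E|$. A loop can be deleted and put into $M$, so assume there are none. If $|V|=1$, take $M=\emptyset$. If $|V|=2$, take all edges but the two lightest. Now let $|V|\ge3$.

Choose an inclusion-minimal set $S\subseteq V$ with $|S|\ge2$ and $d(S)\le3$. One exists because $d(V)=0$. Call an edge *inner* if both its ends lie in $S$.

**(a)** *Every $u\in S$ meets at least two inner edges.*

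This is clear if $S=V$. Otherwise $d(S-u)\ge3\ge d(S)$, so at least half of the three or more edges at $u$ are inner.

**(b)** *If a 3-edge cut $\delta(X)$ contains an inner edge, then one of its sides is a single vertex.*

Both sides meet $S$. If one side lies inside $S$, it is a single vertex by minimality. Otherwise $d(S)=3$, and $S$ and $X$ divide $V$ into four nonempty parts. Every edge between different parts lies in $\delta(S)\cup\delta(X)$, so the four cuts around these parts have total size at most 12. Hence each has size exactly 3. But $S$ is the union of two parts, so $d(S)$ is even, a contradiction.

*Reduction.* Let $e$ be a heaviest inner edge, and let $U$ be the set of its ends that have degree three. For $u\in U$, name the other two edges at $u$ as $f_u$ and $g_u$, with $g_u$ inner. This is possible by (a), and it gives $w(g_u)\le w(e)$. If $|U|=2$, then $e$ is the only edge inside $U$, since otherwise $d(U)\le2$. So all the named edges are distinct.

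Form $G'$ by deleting $e$ and then suppressing each $u\in U$ by contracting $g_u$. Every cut of $G'$ has the form $D-e$, where $D$ is a cut of $G$ containing no $g_u$. If $e\in D$, then $|D|\ge4$ by (b). Hence $G'$ is 3-edge-connected.

Set $w'(f_u)=\max\{0,\,w(f_u)-w(e)\}$ for $u\in U$, and keep the other weights. The total weight drops by $w(e)$ for $e$ itself, and by at most $2w(e)$ for each $u\in U$. Induction therefore gives a set $M'$, removable in $G'$, with
$$w'(M')\ \ge\ \tfrac15\bigl(w(E)-5w(e)\bigr)\ =\ \tfrac15w(E)-w(e).$$
Discard from $M'$ all edges of $w'$-weight zero. There are two cases.

- *$M'$ contains no $f_u$.* Take $M=M'+e$. Then $G-M$ is a subdivision of $G'-M'$.
- *$M'$ contains some $f_u$.* For this edge, $w(f_u)=w'(f_u)+w(e)$. Take $M=M'$. Then $G-M$ is a subdivision of $G'-M'$ plus one ear, formed by $e$ and those $g_u$ for which $f_u\in M'$.

In both cases $M$ is removable, and $w(M)\ge w'(M')+w(e)\ge w(E)/5$.

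There are at most $|E|$ reductions, and $S$ can be found by examining all triples of edges. So the algorithm runs in polynomial time. ∎

*Proof of Theorem 2.* We use the standard multiplicative-weights argument [AHK]. We may assume that $\varepsilon<1$ is rational and that $m=|E|\ge3$.

Apply Lemma 4 for $N=\lceil5\varepsilon^{-2}\ln m\rceil$ rounds. In each round use the weights $w(e)=(1-\varepsilon)^{k(e)}$, where $k(e)$ counts the removable sets found so far that contain $e$. Each round multiplies the total weight by at most $1-\varepsilon/5$. So at the end, every edge satisfies
$$(1-\varepsilon)^{k(e)}\le m\exp(-\varepsilon N/5).$$
Take logarithms, and use $-\ln(1-\varepsilon)\le\varepsilon/(1-\varepsilon)$ and $\ln m\le\varepsilon^2N/5$. This gives
$$k(e)\ \ge\ \frac{(1-\varepsilon)^2N}{5}\ \ge\ \Bigl(\frac15-\varepsilon\Bigr)N.$$
The complements of the $N$ removable sets are the required subgraphs. ∎

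Taking $\varepsilon=\frac3{40}$ recovers the $\frac78$ theorem of [HN].
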